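\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cU}{\mathcal U}\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}\newcommand{\eps}{\varepsilon}\newcommand{\sn}{n^{-1/2}}
\newcommand{\cp}{\chi_\parallel}\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Wide neural networks with general weights at every depth:\\ the phase diagram of the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how deep a fully connected network of width $n$, with i.i.d.\ weights and Gaussian biases, can be before its law separates from the infinite-width Gaussian limit. We assume that the variance recursion has a globally stable fixed point and that the weights have eight moments.

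At one input, the total variation distance is $O(\sn)$ uniformly in the depth $L$. At several inputs the answer depends on the phase. In the chaotic phase, under a mild anti-concentration condition, the convex distance is $O(\sn)$ with \emph{no restriction on the depth}. In the ordered and critical phases, for a class of activations containing ReLU and $\tanh$, we prove matching upper and lower bounds of order $\min\{1,L/n+|\gamma|L/\sqrt n\}$, up to an additive $O(\sn)$, at every depth. The constant $\gamma$ is explicit and proportional to the third moment of the weights. The depth at which the approximation breaks down is therefore of order $\sqrt n$, of order $n$, or infinite.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
A randomly initialized network of fixed depth $L$ becomes Gaussian as its width $n$ diverges \cite{H23}. The mean-field theory of initialization \cite{P,S} uses this limit at large depth, so one needs to know for which pairs $(L,n)$ it is accurate. For general weights and Lipschitz activations, Celli \cite{Ce} proved a central limit theorem for depths up to order $(\log n)^{1/3}$. Solvable models and perturbative expansions at criticality suggest a breakdown at $L\asymp n$ \cite{HN,H24,RYH}.

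We find the exact range. It depends on the factor $\chi$ by which one infinitely wide layer multiplies a small squared distance.

\begin{theorem}[Informal version of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
Suppose that the biases are non-degenerate, that the weights have eight moments, and that the variance recursion has a globally stable fixed point. Evaluate the network at $d$ inputs.
\begin{itemize}
\item If $d=1$, its distance to the Gaussian limit is $O(\sn)$, uniformly in $L$.
\item If $d\ge2$ and $\chi>1$, the same holds in the convex distance, under a condition that prevents one layer from merging two inputs.
\item If $d\ge2$ and $\chi\le1$, then under further conditions on the activation the convex distance has exact order $\min\{1,L/n+|\gamma|L/\sqrt n\}$, up to an additive $O(\sn)$.
\end{itemize}
\end{theorem}

For the two most common activations this gives necessary and sufficient conditions. The notation is that of Section \ref{prel}.

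\begin{cor}\label{cor}
Let $C_b>0$, $d\ge2$, $\det K^{(2)}\ne0$ and $\E W^8<\infty$. Let $L=L_n$ be any sequence.
\begin{itemize}
\item Let $\sigma=\tanh$ and $\E\log^4|W|<\infty$. The convex distance tends to zero if and only if $\chi>1$ or $L/n\to0$.
\item Let $\sigma$ be the ReLU and $C_W<2$. If $\E W^3=0$, the convex distance tends to zero if and only if $L/n\to0$. If $\E W^3\neq0$, it does so if and only if $L/\sqrt n\to0$.
\end{itemize}
\end{cor}

Thus $L/n$ is not always the relevant parameter. In the chaotic phase a wide network stays close to its Gaussian limit at all depths, although arbitrarily unlikely layers eventually occur. In the other phases the admissible depth depends on the weight distribution.

Two intermediate results may be useful elsewhere.
\begin{enumerate}
\item[(i)] At finite width, two inputs of a chaotic network are separated with high probability at every given depth (Proposition \ref{sep}).
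\item[(ii)] The smallest eigenvalue of the limiting covariance matrix has order $1$, $1/L$ and $\chi^L$ in the chaotic, critical and ordered phases, respectively (Section \ref{chaosfinal} and Lemma \ref{eig}).
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{prel} fixes the model and the tools. Section \ref{main} states the results, Section \ref{lit} compares them with earlier work, and Section \ref{scheme} outlines the proofs. One input is treated in Section \ref{one} and several inputs in Section \ref{multi}. Appendix A proves three analytic lemmas. Appendix B checks the hypotheses on examples and deduces Corollary \ref{cor}.

\section{Preliminaries}\label{prel}
\subsection{Random fully connected neural networks}
Fix $C_b,C_W>0$, a Lipschitz function $\sigma:\R\to\R$, and distinct inputs $\mathcal X=\{x^{(1)},\dots,x^{(d)}\}\subset\R^{n_0}$. For $1\le i\le n$ and $\ell\ge2$, set
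\[
z^{(1)}_i(x)=b_i^{(1)}+\sqrt{\tfrac{C_W}{n_0}}\sum_{j=1}^{n_0}W^{(1)}_{ij}x_j,\qquad
z^{(\ell)}_i(x)=b_i^{(\ell)}+\sqrt{\tfrac{C_W}{n}}\sum_{j=1}^{n}W^{(\ell)}_{ij}\sigma\big(z_j^{(\ell-1)}(x)\big).
\]
All parameters are independent. The biases are copies of $b\sim\mathcal N(0,C_b)$. The weights are copies of a variable $W$ with $\E W=0$ and $\E W^2=1$. The output at depth $L$ is $z_1^{(L+1)}(\mathcal X)\in\R^d$.

Its Gaussian limit is $G^{(L+1)}$, where $G^{(\ell)}\sim\mathcal N_d(0,K^{(\ell)})$ and
\[
K^{(\ell+1)}=\Phi(K^{(\ell)}):=C_b\one\one^\top+C_W\E\big[\sigma(G^{(\ell)})\sigma(G^{(\ell)})^\top\big],\qquad \ell\ge2.
\]
The matrix $K^{(2)}$ is given by the same formula with $z_1^{(1)}(\mathcal X)$ in place of $G^{(\ell)}$. The letters $N,N_j$ denote independent standard Gaussians. The diagonal of $K^{(\ell)}$ evolves by
\[
\phi(q)=C_b+C_W\E\,\sigma(\sqrt qN)^2 .
\]

\subsection{Probability metrics}
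The distances $d_{TV}(X,Y)$ and $d_C(X,Y)$ are the suprema of $|\PP(X\in A)-\PP(Y\in A)|$ over Borel sets and over convex sets, respectively. The distance $W_1(X,Y)$ is the supremum of $|\E g(X)-\E g(Y)|$ over $1$-Lipschitz $g$. We abbreviate
\[
d_C(L,n)=d_C\big(z_1^{(L+1)}(\mathcal X),G^{(L+1)}\big).
\]
Since $d_C$ is affine invariant, it compares the differences between outputs on their own scale, even when they are small.

\subsection{Normal approximation of independent sums}
Let $Y=\sum_jY_j$ be a sum of independent centered vectors of $\R^d$ with invertible covariance $\Sigma$. The theorems of Bentkus \cite{Be} and, for $d=1$, of Bikelis \cite{Bi} state that, with an absolute constant $C$,
\begin{align}
d_C(Y,\mathcal N_d(0,\Sigma))&\le Cd^{1/4}\textstyle\sum_j\E|\Sigma^{-1/2}Y_j|^3,\label{bent}\\
|\PP(Y\le y)-\PP(\sqrt\Sigma N\le y)|&\le C(\sqrt\Sigma+|y|)^{-3}\textstyle\sum_j\E|Y_j|^3.\label{bik}
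\end{align}
A Gaussian summand may be omitted from the right-hand sides, since it splits into arbitrarily small independent pieces. We use Rosenthal's inequality without further mention. In particular, if $\E|W|^k<\infty$, the $L^k$ norm of a linear combination of weights and biases is at most a constant times its $L^2$ norm.

The following standard estimates are proved in Appendix A.

\begin{lemma}\label{lind}
Let $\E W^8<\infty$ and let $y_j\in\R^2$ satisfy $\sum|y_j|^2\le C$. Put $\Lambda=(\sum|y_j|^4)^{1/2}$, $Y=\sum W_jy_j$ and $Y^g=\sum N_jy_j$. Let $g\in C^2(\R^2)$.
\begin{enumerate}
\item[(a)] If $\nabla^2g$ is locally Lipschitz and $|\nabla^3g(y)|\le(1+|y|)^5$ a.e., then $\E g(Y)-\E g(Y^g)=O(\Lambda)$.
\item[(b)] If $g$ is smooth and its derivatives of orders $3$ to $6$ are bounded by $(1+|y|)^2$, then
\[
\E g(Y)-\E g(Y^g)=\tfrac16\E[W^3]\textstyle\sum_j\E\nabla^3g(Y^g)[y_j^{\otimes3}]+O(\Lambda^2).
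\]
\item[(c)] Suppose $|\nabla^2g(y)|\le(1+|y|)^2$. Let $G$ be an independent centered Gaussian vector with $cI\preceq\operatorname{Cov}(G+Y)\preceq CI$. Then $\E g(G+Y)-\E g(G+Y^g)=O(\Lambda)$.
\end{enumerate}
\end{lemma}

\section{Main results}\label{main}
We consider the two problems of \cite{Ce}, now at arbitrary depth.
\begin{description}
\item[Problem 1.] Bound the distance to the Gaussian limit at one input.
\item[Problem 2.] Determine the size of $d_C(L,n)$ at $d\ge2$ inputs.
\end{description}
Constants $c,C>0$ may depend on $\sigma,C_b,C_W,\mathcal X$ and the law of $W$. They never depend on $n$, $L$ or the layer. Our standing assumption is:
\begin{description}
\item[(H1)] $\phi$ has exactly one fixed point $q_*$, with $\phi'(q_*)<1$, and $\limsup_{q\to\infty}\phi(q)/q<1$.
\end{description}
It holds for $\tanh$, erf, hard $\tanh$ and the logistic function with any $C_b,C_W>0$, and for the ReLU with $C_W<2$. With $G_*\sim\mathcal N(0,q_*)$, put
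\[
\chi=C_W\E\,\sigma'(G_*)^2,\qquad\cp=\phi'(q_*).
\]

\begin{theorem}[One input]\label{T1}
Assume (H1), $d=1$ and $\E W^4<\infty$. For all $n\ge C$,
\[
\sup_{L\ge1}\ \max\Big\{d_{TV}\big(z_1^{(L+1)}(x),G^{(L+1)}\big),\,W_1\big(z_1^{(L+1)}(x),G^{(L+1)}\big)\Big\}\le\frac C{\sqrt n}.
\]
\end{theorem}

For Problem 2 we add:
\begin{description}
\item[(H2)] $d\ge2$, $\E W^8<\infty$, $\det K^{(2)}\ne0$, and $\sigma$ is not periodic (in particular, not constant).
\end{description}
We say that $(\sigma,W)$ is \emph{non-colliding} if, for all $y\ne y'$ and all $a\in\R$,
\begin{equation}\label{NC}
\Big\|\log^+\frac{|y-y'|}{|W(\sigma(y+b)-\sigma(y'+b))-a|}\Big\|_{L^4}\le C(1+|y|+|y'|)^2 .
\end{equation}
This holds when $W$ has a bounded density and $\sigma'(y)\ge ce^{-Cy^2}$. For $\tanh$ it holds as soon as $\E\log^4|W|<\infty$, which includes Rademacher weights.

\begin{theorem}[Chaotic phase]\label{T2}
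Assume (H1), (H2) and $\chi>1$.
\begin{enumerate}
\item[(a)] If $(\sigma,W)$ is non-colliding, then $\displaystyle\sup_{L\ge1}d_C(L,n)\le\frac C{\sqrt n}$ for all $n$.
\item[(b)] If $\sigma$ is bounded, then $d_C(L,n)\le C(\sn+Le^{-cn})$ for all $L,n$, whether or not \eqref{NC} holds.
\end{enumerate}
\end{theorem}

For $\chi\le1$ we consider two cases.
\begin{description}
\item[(O)] $\cp^2<\chi<1$, and $\sigma'$ is piecewise Lipschitz with finitely many pieces.
\item[(C)] $\chi=1$, and $\sigma$ is smooth with bounded derivatives of every order $\ge1$.
\end{description}
Write $[g]_k=\frac{d^k}{dy^k}\E g(y+G_*)\big|_{y=0}$, and define
\begin{equation}\label{gamma}
\gamma=\frac{C_W^{5/2}\,\E W^3}{6\chi}\left([\sigma^3]_0[\sigma'^2]_3+\frac6\chi[\sigma\sigma'^2]_0[\sigma'^2]_1+\frac{C_W[\sigma^3]_0[\sigma^2]_3[\sigma'^2]_2}{2(1-\cp)}\right).
\end{equation}

\begin{theorem}[Ordered and critical phases]\label{T3}
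Assume (H1), (H2), and either (O) or (C). Put $\cR=L/n+|\gamma|L/\sqrt n$. For all $L,n\ge1$,
\[
c\min\{1,\cR\}-\frac C{\sqrt n}\ \le\ d_C(L,n)\ \le\ C\min\{1,\cR\}+\frac C{\sqrt n}.
\]
\end{theorem}

We have $\gamma=0$ if $\E W^3=0$ or if $\sigma$ is odd. For the ReLU, $\gamma=\E W^3\sqrt{C_W}(6-C_W)/(3\pi)$.

\begin{remark}[Sharpness]
Condition \eqref{NC} cannot be dropped from Theorem \ref{T2}(a). If $\PP(W=0)>0$, an entire weight matrix eventually vanishes, and from then on all inputs have the same output. The line spanned by $\one$ is convex and null for $G^{(L+1)}$, so $\sup_Ld_C(L,n)=1$.

For hard $\tanh$, each layer saturates at $+1$ on all inputs with conditional probability at least $e^{-Cn}$. Hence $d_C(L,n)\ge1-(1-e^{-Cn})^{L-1}$, and the exponential range in (b) is the correct one.

The rate $\sn$ is optimal for general weights. This follows already for $L=1$ from the Edgeworth expansion, whenever $\E W^3\,\E\sigma(z_1^{(1)}(x))^3\ne0$.
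\end{remark}

\begin{remark}[Scope]
Unlike those of \cite{Ce}, our constants are not explicit. We do not treat $C_b=0$, a diverging variance (such as the ReLU with $C_W\ge2$), or the case $\chi\le\cp^2$. We also do not try to improve the additive term $\sn$ for Gaussian weights.
\end{remark}

\section{Literature review}\label{lit}
\subsection{Fixed depth}
\begin{itemize}
\item For Gaussian weights the optimal rate is $1/n$ \cite{FHMNP,CP}, and the next correction is studied in \cite{NO}. The constants depend on $L$ in an unspecified way.
\item For general weights, the limit is due to \cite{H23}, and rates are given in \cite{BR,Ce,GKR}. As in \cite{GKR}, we use Lindeberg's method and the smoothing provided by the bias.
\end{itemize}

\subsection{Infinite width and depth}
\begin{itemize}
\item The closest work is \cite{Ce}. Its recursion doubles the order of the moments at each layer, so that it needs $5\cdot2^{L+2}$ moments for several inputs. For one input and bounded $\sigma$, it also contains a bound that is uniform in $L$ when $C_W/C_b$ is small. Theorem \ref{T1} extends that uniformity to all of (H1).
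\item Limits with $L\asymp n$ are known for linear networks \cite{BLR}, for ReLU networks at one input \cite{HN}, and for activations that approach the identity as $n$ grows \cite{LNR}. The cumulant recursions of \cite{H24,RYH} exhibit $L/n$ as the expansion parameter at criticality.
\item For Gaussian weights, Caesar \cite{Cae} describes the log-distance between two nearby inputs as a random walk. Its drift and variance are obtained there by a formal $1/n$ expansion, supported by simulations. Proposition \ref{walk} is a rigorous statement of this type for general weights, where the larger drift $\gamma/\sqrt n$ appears.
\item Estimates uniform in depth are known for residual networks \cite{HY} and, under an ergodicity assumption, with batch normalization \cite{JDB}. A threshold for non-degenerate limits of compositions of Gaussian processes is found in \cite{KM}. We know of no earlier central limit theorem for plain networks at several inputs that allows $L\gg n$.
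\end{itemize}

\subsection{The limiting covariance matrix}
The three phases come from \cite{P,S}, the power series of the correlation map from \cite{DFS}, and the critical decay $1/L$ from \cite{HDR}. Our coordinates for a pair of inputs are close to those of \cite{RYH,Cae}. The use of Cacoullos' inequality to bound the smallest eigenvalue is taken from \cite{Ce}. We apply it conditionally on one coordinate, which yields the exact order.

\section{Scheme of the proof}\label{scheme}
Given the previous layers, the output is a sum of independent vectors with a random covariance $\Sigma_{L+1}$. By \eqref{bent}, it is enough to compare $\Sigma_{L+1}$ with $K^{(L+1)}$, and this involves only two inputs at a time.

For one input, the error made in a layer is of order $\sn$ times the current variance. A global Lyapunov function absorbs it with no loss of moments.

For $\chi>1$, the correlation map contracts away from its repelling fixed point $1$. The difficulty is to control the time spent near that point, and a union bound over layers is not available. We show that a typical layer pushes two close inputs apart, and we bound the logarithmic loss caused by any other layer. This leads to Lindley's queueing recursion \cite{Li}. The underlying principle, that a positive Lyapunov exponent makes the diagonal repelling, is classical for stochastic flows \cite{BS}.

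For $\chi\le1$, the logarithm of the ratio between the true and the limiting squared distance is close to a random walk. Its steps have mean about $\gamma/\sqrt n$ and variance of order $1/n$. When $\chi=1$ there is also a weak restoring force.

\paragraph{Conventions.} Replacing $\sigma$ and the inputs by their multiples by $\sqrt{C_W}$, we take $C_W=1$. We may assume that $n$ is large. The constants $\lambda\in(0,1)$ and $\ell_0$ may increase from line to line. We write $O_k(a)$ for a random variable of $L^k$ norm at most $Ca$.

Let $\E_\ell$ and $\PP_\ell$ denote conditioning on layers $1,\dots,\ell-1$. Under $\PP_\ell$ the neurons of layer $\ell\ge2$ are i.i.d., with covariance
\[
\Sigma_\ell=C_b\one\one^\top+\frac1n\sum_j\sigma\big(z_j^{(\ell-1)}(\mathcal X)\big)\sigma\big(z_j^{(\ell-1)}(\mathcal X)\big)^\top .
\]
For a quantity $u_\ell$ computed from $\Sigma_\ell$, we write $\bar u_\ell$ for the same quantity computed from $K^{(\ell)}$, and $\Delta u_\ell=u_\ell-\bar u_\ell$.

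\section{One-dimensional problem}\label{one}
\subsection{The variance at every depth}
\begin{lemma}\label{lyap}
Let $V(q)=\max\{q/q_*,q_*/q\}-1$. There is $\lambda_0<1$ such that $V\circ\phi\le\lambda_0V$ on $[C_b,\infty)$. Moreover $|\cp|<1$.
\end{lemma}
\begin{proof}
The function $\sqrt q\,\phi(q)=C_b\sqrt q+(2\pi)^{-1/2}\int\sigma(y)^2e^{-y^2/2q}dy$ is increasing. Hence $\cp\ge-1/2$. It also follows that $V(\phi(q))\le\sqrt{1+V(q)}-1$ when $q$ and $\phi(q)$ lie on opposite sides of $q_*$. When they lie on the same side, $V(\phi(q))<V(q)$, because $\phi(q)-q$ has the sign of $q_*-q$.

So $V\circ\phi/V$ is continuous and smaller than $1$ away from $q_*$. It tends to $|\cp|<1$ at $q_*$, and its upper limit at infinity is smaller than $1$.
\end{proof}

On $[C_b,\infty)$, both $\phi$ and $V$ are Lipschitz, and $V(q)\asymp|q-q_*|$. Fix an input $x$ and let $q_\ell$ be the corresponding diagonal entry of $\Sigma_\ell$. Put $e_2=\Delta q_2$ and $e_{\ell+1}=q_{\ell+1}-\phi(q_\ell)$, and define
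\[
\Lambda^\circ_\ell=\frac1n\Big(\sum_j\sigma(z_j^{(\ell-1)}(x))^4\Big)^{1/2},\qquad
\zeta_\ell=|e_\ell|+\Lambda_\ell^\circ,\qquad R_\ell=\sum_{j=2}^\ell\lambda_0^{\ell-j}\zeta_j .
\]

\begin{prop}\label{var}
Assume (H1) and $\E W^{2k}<\infty$, where $k\in\{2,4\}$. For all $\ell\ge2$:
\begin{enumerate}
\item[(a)] $|\bar q_\ell-q_*|\le C\lambda^\ell$ and $|q_\ell-q_*|+|\E_\ell q_{\ell+1}-q_*|\le C(\lambda^\ell+R_\ell)$.
\item[(b)] $R_\ell$ and $\Delta q_\ell$ are $O_k(\sn)$.
\item[(c)] For every interval $I$ of layers, $\sum_{\ell\in I}R_\ell\le C|I|\sn+O_2(\sqrt{|I|/n})$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply \eqref{bik} to $z_1^{(\ell)}(x)$ under $\PP_\ell$. By Cauchy--Schwarz, the sum of third moments is at most $C\sqrt{q_\ell}\,\Lambda_\ell^\circ$. Since $|(\sigma^2)'(y)|\le C(1+|y|)$, integration by parts gives
\begin{equation}\label{bias}
|\E_\ell e_{\ell+1}|\le C\sqrt{q_\ell}\,\Lambda_\ell^\circ\int\frac{1+|y|}{(\sqrt{q_\ell}+|y|)^3}\,dy\le C\Lambda_\ell^\circ .
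\end{equation}
Together with $V(q_{\ell+1})\le\lambda_0V(q_\ell)+C|e_{\ell+1}|$, this proves (a).

Under $\PP_\ell$, the variables $q_{\ell+1}-\E_\ell q_{\ell+1}$ and $\Lambda^\circ_{\ell+1}$ have $L^k$ norm at most $Cq_\ell\sn$, and $q_{\ell+1}$ has $L^k$ norm at most $Cq_\ell$. Using \eqref{bias} we get, for $\ell\ge4$,
\begin{equation}\label{zeta}
(\E_{\ell-2}\zeta_\ell^k)^{1/k}\le C\sn q_{\ell-2}\le C\sn(1+R_{\ell-2}).
\end{equation}
Also $\zeta_2,\zeta_3=O_k(\sn)$. Therefore $\|R_\ell\|_k\le C\sn(1+\max_{j<\ell}\|R_j\|_k)$, and $R_\ell=O_k(\sn)$ by induction.

Let $\ell\ge\ell_0$. If $R_\ell\le c$, then $q_\ell$ and $\bar q_\ell$ lie in an interval on which $|\phi'|\le\lambda$. Otherwise $|\Delta q_\ell|\le CR_\ell$. In both cases
\[
|\Delta q_{\ell+1}|\le\lambda|\Delta q_\ell|+CR_\ell+|e_{\ell+1}|.
\]
The first $\ell_0$ layers are covered by the Lipschitz property of $\phi$, and (b) follows.

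The variables $\zeta_\ell-\E_{\ell-2}\zeta_\ell$ are $O_2(\sn)$, and they are orthogonal when their indices differ by at least two. By \eqref{zeta},
\[
\sum_IR_\ell\le C\sum_I\zeta_\ell+O_2(\sn)\le C\sn\Big(|I|+\sum_IR_\ell\Big)+O_2(\sqrt{|I|/n}).
\]
Absorbing the last sum into the left-hand side gives (c).
\end{proof}

\subsection{Final result}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $g$ be bounded by $1$ or $1$-Lipschitz. Then $y\mapsto\E g(y+b)$ has second and third derivatives bounded by $C$. Replacing the weights of the last layer by Gaussians, one at a time, costs at most $C\sn\E|\sigma(z_1^{(L)}(x))|^3$. Replacing the variance $q_{L+1}$ by $\bar q_{L+1}$ then costs at most $C\E|\Delta q_{L+1}|$. Both are $O(\sn)$ by Proposition \ref{var} with $k=2$.
\end{proof}

\section{Multi-dimensional problem}\label{multi}
Assume (H1) and (H2). Every $K^{(\ell)}$ is invertible: if $G^{(\ell)}$ has full support, no non-trivial linear combination of the $\sigma(G^{(\ell)}_i)$ vanishes almost surely.

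\subsection{A pair of inputs}
Fix two inputs $x,x'$, with variances $q_\ell,q'_\ell$ and correlation $r_\ell$ under $\Sigma_\ell$. From now on $R_\ell$ is the sum of the two variables defined in Section \ref{one}. Write
\[
\sigma(z_j^{(\ell-1)}(x))=a_j-\delta_\ell v_j,\qquad\sigma(z_j^{(\ell-1)}(x'))=a_j+\delta_\ell v_j,\qquad\delta_\ell\ge0,\quad\tfrac1n\textstyle\sum_j v_j^2=1 .
\]
Then $z_i^{(\ell)}(x)=Z_i-\delta_\ell U_i$ and $z_i^{(\ell)}(x')=Z_i+\delta_\ell U_i$, where
\[
(Z_i,U_i)=(b_i^{(\ell)},0)+\sn\textstyle\sum_jW_{ij}^{(\ell)}(a_j,v_j).
\]
Under $\PP_\ell$ this vector has variances $s_\ell=C_b+\frac1n\sum a_j^2$ and $1$, and covariance $\rho_\ell=\frac1n\sum a_jv_j$. Note that $s_\ell-\rho_\ell^2\ge C_b$. Put
\[
p_\ell=\frac{q_\ell+q'_\ell}2=s_\ell+\delta_\ell^2,\qquad D_\ell=\delta_\ell^2(s_\ell-\rho_\ell^2),\qquad
\Lambda_\ell=\frac1n\Big(\sum_j(a_j^2+v_j^2)^2\Big)^{1/2}.
\]
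The $2\times2$ block of $\Sigma_\ell$ has diagonal $p_\ell\mp2\delta_\ell\rho_\ell$ and determinant $4D_\ell$. Define
\[
S_\delta(z,u)=\frac{\sigma(z+\delta u)+\sigma(z-\delta u)}2,\qquad T_\delta(z,u)=\frac{\sigma(z+\delta u)-\sigma(z-\delta u)}{2\delta},
\]
with $T_0(z,u)=\sigma'(z)u$. Let $S_i,T_i$ be the values of $S_{\delta_\ell},T_{\delta_\ell}$ at $(Z_i,U_i)$. With $A_{\ell+1}=\frac1n\sum S_iT_i$ and $B_{\ell+1}=\frac1n\sum T_i^2$, the next layer has $a_i=S_i$ and $v_i=T_i/\sqrt{B_{\ell+1}}$. We keep this choice of $v$ when $\delta_\ell=0$, and we take $v\equiv1$ when $\delta_2=0$ or $B_{\ell+1}=0$. Thus
\[
\delta_{\ell+1}^2=\delta_\ell^2B_{\ell+1},\qquad\rho_{\ell+1}\sqrt{B_{\ell+1}}=A_{\ell+1},\qquad D_{\ell+1}=\delta_\ell^2(s_{\ell+1}B_{\ell+1}-A_{\ell+1}^2).
\]

The smoothing effect of the bias is recorded in the next lemma, proved in Appendix A.

\begin{lemma}\label{Q}
Let $Q(y,y')=\E\,\sigma(y+b)\sigma(y'+b)$. For each $i\ge0$, the function $(\partial_y+\partial_{y'})^iQ$ is $C^2$, and its derivatives of order at most two are $O((1+|y|+|y'|)^2)$. In particular $Q_1(y,y')=\E\,\sigma'(y+b)\sigma'(y'+b)$ is continuous. If $\sigma'$ is piecewise Lipschitz, the second derivatives are locally Lipschitz and the third derivatives obey the same bound.
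\end{lemma}

Fix $\hat p>1+\sup_\ell\bar p_\ell$. If $\sigma$ is bounded, take also $\hat p\ge C_b+\|\sigma\|_\infty^2$.

\begin{lemma}\label{layer}
There is $c_0\in(0,1)$ such that the following hold on $\{p_\ell\le\hat p\}$.
\begin{enumerate}
\item[(a)] Under $\PP_\ell$, the fourth central moments of $p_{\ell+1},s_{\ell+1},A_{\ell+1},B_{\ell+1}$ are at most $Cn^{-2}$.
\item[(b)] $\PP_\ell(B_{\ell+1}<c_0)\le e^{-cn}$ and $\E_\ell[\Lambda_{\ell+1}^4\one_{\{B_{\ell+1}\ge c_0\}}]\le Cn^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(S_i,T_i)$ are conditionally i.i.d.\ with bounded eighth moments. This gives (a) and the second bound in (b). Next,
\[
\E\,T_\delta(y+b,u)^2=\frac{u^2}4\int_{-1}^1\!\int_{-1}^1Q_1(y+\tau\delta u,y+\tau'\delta u)\,d\tau\,d\tau' .
\]
The double integral is continuous in $(y,\delta u)$, and it is positive because $\sigma$ is not periodic. By the Paley--Zygmund and Chebyshev inequalities, with probability at least $c$ we have $\frac12\le|U_1|\le C$ and $|Z_1-b_1^{(\ell)}|\le C$. Hence $\E_\ell T_1^2\ge2c_0$ for some $c_0>0$.

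For a small $\tau>0$ we then have $\E_\ell e^{-\tau T_1^2}\le1-2c_0\tau+C\tau^2\le e^{-3c_0\tau/2}$. Chernoff's bound finishes the proof.
\end{proof}

Call an event \emph{rare} if its probability is at most $Cn^{-2}$. The events $\{p_\ell>\hat p\}$, $\{B_\ell<c_0\}$ and $\{\delta_2<\bar\delta_2/2\}$ are rare. By Proposition \ref{var}(b), for a rare event $\Omega$,
\begin{equation}\label{rare}
(1+p_\ell)\one_\Omega\ \text{ is both }O_4(\sn)\text{ and }O_2(n^{-1}).
\end{equation}
Since $\Lambda_\ell\le1+p_\ell$, it follows that $\Lambda_\ell=O_4(\sn)$ for all $\ell\ge2$.

We shall need two facts about Gaussian layers. First, let $(Z,U)$ be Gaussian with variances $s,1$ and covariance $\rho$. Write $U=\rho Z/s+\sqrt{1-\rho^2/s}\,N$. By Cauchy--Schwarz, $(\E S_0T_0)^2\le\phi(s)\rho^2s^{-2}\E[\sigma'(Z)^2Z^2]$. Therefore
\begin{equation}\label{expand}
\phi(s)\,\E T_0^2-(\E S_0T_0)^2\ \ge\ \frac{\phi(s)}s\,\E[\sigma'(Z)^2]\,(s-\rho^2).
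\end{equation}
The factor in front of $s-\rho^2$ tends to $\chi$ as $s\to q_*$.

Second, let $\Psi(q,q',r)$ be the correlation of $\Phi(\Sigma)$ when $\Sigma$ has variances $q,q'$ and correlation $r$. It is continuous, and it is smooth for $|r|<1$. By the Hermite expansion,
\begin{equation}\label{f}
f(r):=\Psi(q_*,q_*,r)=\sum_{k\ge0}f_kr^k,\qquad f_k\ge0,\quad f_0>0,\quad f(1)=1,\quad f'(1)=\chi .
\end{equation}

\subsection{Separation of inputs in the chaotic phase}
In this subsection and the next, $\cE=\sn$ in case (a) of Theorem \ref{T2}, and $\cE=\sn+Le^{-cn}$ in case (b).

\begin{prop}\label{sep}
Under the assumptions of Theorem \ref{T2}, $\PP(D_\ell<c)\le C\cE$ for all $2\le\ell\le L+1$.
\end{prop}
\begin{proof}
\emph{Step 1: good layers.} Let $\mathcal G_{\ell+1}$ be the event that $|p_\ell-q_*|\le\eps$, $\Lambda_\ell\le\eps$, $B_{\ell+1}\ge c_0$, and each of $s_{\ell+1},A_{\ell+1},B_{\ell+1}$ is within $\eps$ of its $\E_\ell$-mean.

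As $\delta\to0$, continuity of $Q_1$ gives $\E(T_\delta-T_0)^2(y+b,u)\to0$ locally uniformly in $(y,u)$. This quantity is at most $Cu^2$, and $|S_\delta-S_0|\le C\delta|u|$. We use uniform integrability to replace $\delta_\ell$ by $0$. We then apply Lemma \ref{lind}(a), after integrating over the bias, and finally \eqref{expand}. For $\eps$ small we obtain a constant $c_1>0$ such that, on $\mathcal G_{\ell+1}\cap\{\delta_\ell\le\eps\}$,
\[
s_{\ell+1}B_{\ell+1}-A_{\ell+1}^2\ge\chi(s_\ell-\rho_\ell^2)-o_\eps(1)\ge e^{c_1}(s_\ell-\rho_\ell^2).
\]
On $\mathcal G_{\ell+1}\cap\{\delta_\ell>\eps\}$ we have $D_{\ell+1}\ge C_bc_0\eps^2=:c_2$. Hence $X_\ell=\log^+(c_2/D_\ell)$ satisfies $X_{\ell+1}\le(X_\ell-c_1)^+$ on $\mathcal G_{\ell+1}$.

In any layer, $D_{\ell+1}\ge C_bB_{\ell+1}D_\ell/p_\ell$. So on $\{\delta_2>0\}$,
\begin{equation}\label{queue}
X_{\ell+1}\le(X_\ell-c_1+\xi_{\ell+1})^+,\qquad\xi_{\ell+1}=\one_{\mathcal G_{\ell+1}^c}\Big(c_1+\log\frac{p_\ell}{C_b}+J_{\ell+1}\Big),
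\end{equation}
with $J_{\ell+1}=\one_{\{\delta_2>0\}}\log^+(1/B_{\ell+1})$. In case (b) we take $J_{\ell+1}=\log(1/c_0)$ instead. There $p_\ell\le\hat p$ always, so \eqref{queue} holds for all $\ell\le L$ outside an event of probability $Le^{-cn}$.

\emph{Step 2: the loss in a bad layer.} We claim that
\begin{equation}\label{loss}
\E_{\ell-1}\xi_{\ell+1}^4\le Cn\,p_{\ell-1}^4,\qquad\ell\ge3 .
\end{equation}
Only $J_{\ell+1}$ in case (a) needs an argument. Let $y_j,y'_j$ be the two values of neuron $j$ of layer $\ell$ before its bias is added. Put $\mu_\ell=\max_j|y_j-y'_j|$ and $Y_\ell=1+\max_j(|y_j|+|y'_j|)$.

Condition on the earlier layers and on $W^{(\ell)}$, and choose $j$ attaining $\mu_\ell$. Condition also on $b_i^{(\ell)}$ and $W_{1i}^{(\ell+1)}$ for $i\ne j$. Then, for a number $a$ that is now fixed,
\[
\sqrt n\,\mu_{\ell+1}\ge\big|W^{(\ell+1)}_{1j}\big(\sigma(y_j+b_j^{(\ell)})-\sigma(y_j'+b_j^{(\ell)})\big)-a\big| .
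\]
By \eqref{NC}, all $\mu_\ell$ are almost surely positive on $\{\delta_2>0\}$. On that event, for $\ell\ge2$,
\[
\E_\ell\big(\log^+(\mu_\ell/\mu_{\ell+1})\big)^4\le C(\log^4n+\E_\ell Y_\ell^8)\le Cn\,p_\ell^4 .
\]
Now $\delta_\ell\le C\mu_{\ell-1}$ and $\mu_{\ell+1}=2\delta_{\ell+1}\max_i|U_i|$, with $U_i$ taken in layer $\ell+1$. Hence
\[
B_{\ell+1}^{-1/2}=\frac{\delta_\ell}{\delta_{\ell+1}}\le C\,\frac{\mu_{\ell-1}}{\mu_\ell}\,\frac{\mu_\ell}{\mu_{\ell+1}}\,\max_i|U_i| .
\]
Since $\E_{\ell+1}\max_iU_i^4\le Cn$, this proves \eqref{loss}.

\emph{Step 3: the total loss in an interval.} Let $\ell\ge\ell_0$. On $\{R_{\ell-1}\le c\}$, Proposition \ref{var}(a) gives $p_{\ell-1}\le\hat p$ and $|\E_{\ell-1}p_\ell-q_*|\le\eps/2$. Lemma \ref{layer}, used at layers $\ell-1$ and $\ell$, then gives $\PP_{\ell-1}(\mathcal G_{\ell+1}^c)\le Cn^{-2}$. On $\{R_{\ell-1}>c\}$ we have $p_{\ell-1}\le CR_{\ell-1}$. In both cases, \eqref{loss} and Cauchy--Schwarz give
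\[
(\E_{\ell-1}\xi_{\ell+1}^2)^{1/2}\le Cn^{1/4}(\sn+R_{\ell-1}).
\]
Thus the variables $\xi_\ell-\E_{\ell-2}\xi_\ell$ are $O_2(n^{-1/4})$, and they are orthogonal at distance at least two. By Proposition \ref{var}(c), every interval $I\subset(\ell_0,\infty)$ with $|I|\le k$ satisfies
\[
\sum_I\xi_\ell\le Cn^{-1/4}k+O_2(n^{-1/4}\sqrt k),\qquad\text{so that}\qquad\PP\Big(\sum_I\xi_\ell>\frac{c_1k}2\Big)\le\frac C{k\sqrt n}.
\]

\emph{Step 4: conclusion.} Fix $\ell>\ell_0$. Apply the last bound with $k=2^i$ and $I=(\ell-2^i,\ell]\cap(\ell_0,\ell]$, and sum over $i\ge0$. With probability at least $1-C\sn$, we get $\sum_{j<i\le\ell}(\xi_i-c_1)\le0$ for all $\ell_0\le j<\ell$. Iterating \eqref{queue} then gives $X_\ell\le X_{\ell_0}$. Finally, for $j\le\ell_0$ we have $D_j\ge C_b\delta_2^2c_0^{\ell_0}\ge c$ outside a rare event.
\end{proof}

\subsection{Final result in the chaotic phase}\label{chaosfinal}
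\begin{proof}[Proof of Theorem \ref{T2}]
First restrict all matrices to a pair of inputs. On $\{D_\ell\ge c,\ p_\ell\le\hat p\}$, the matrix $\Sigma_\ell$ lies in a fixed compact set of positive definite matrices, on which $|r|\le r_0$ for some $r_0<1$. Split the bias into two independent Gaussians of equal variance. We use one to define $Q$ and the other as $G$ in Lemma \ref{lind}(c). On this event we obtain
\begin{equation}\label{onestep}
\Sigma_{\ell+1}=\Phi(\Sigma_\ell)+O_1(\sn).
\end{equation}
Letting $n\to\infty$ at fixed $\ell$, induction gives $\Sigma_\ell\to K^{(\ell)}$ in probability. Hence every $K^{(\ell)}$ lies in the same compact set.

By \eqref{f} and $\chi>1$, the map $f$ has a fixed point $r_*\in(0,1)$. The quotient $h(r)=(f(r)-r_*)/(r-r_*)$ is a non-constant power series with non-negative coefficients, and $h(1)=1$. So $|h|\le h(r_0)<1$ on $[-r_0,r_0]$. Since $\bar r_{\ell+1}=f(\bar r_\ell)+o(1)$, it follows that $\bar r_\ell\to r_*$.

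By smoothness, the difference quotients of $\Psi(\bar q_\ell,\bar q'_\ell,\cdot)$ at $\bar r_\ell$ converge to $h$ uniformly on $[-r_0,r_0]$. Propositions \ref{var} and \ref{sep}, together with \eqref{onestep}, now give
\[
\E|\Delta r_{\ell+1}|\le\lambda_\ell\,\E|\Delta r_\ell|+C\cE,
\]
where $(\lambda_\ell)$ is bounded, independent of $n$, and $\limsup\lambda_\ell<1$. Hence $\E|\Delta r_{L+1}|\le C\cE$.

Applying this to all pairs gives $\E|\Sigma_{L+1}-K^{(L+1)}|\le C\cE$ for the full matrices. Moreover
\[
K^{(\ell)}\to q_*\big((1-r_*)I+r_*\one\one^\top\big),
\]
so $\inf_\ell\lambda_{\min}(K^{(\ell)})>0$. On $\{|\Sigma_{L+1}-K^{(L+1)}|\le c\}$, the right-hand side of \eqref{bent} under $\PP_{L+1}$ is $O_1(\sn)$. On the same event, the two Gaussian laws are within $C|\Sigma_{L+1}-K^{(L+1)}|$ in total variation. The complement has probability at most $C\cE$.
\end{proof}

\subsection{The limiting dynamics for $\chi\le1$}
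From now on we assume (O) or (C), and we use the following notation:
\[
\begin{array}{llll}
\text{case (O):}&t=\delta,&\kappa_\ell=\chi^{\ell/2},&\omega_\ell=\ell^{-2}+\sn;\\[2pt]
\text{case (C):}&t=\delta^2,&\kappa_\ell=\ell^{-1/2},&\omega_\ell=\ell^{-1}+\sn.
\end{array}
\]
A \emph{state} is a triple $\x=(p,\rho,t)$ with $t\ge0$ and $p-\delta^2-\rho^2\ge C_b$. Put $\x_\ell=(p_\ell,\rho_\ell,t_\ell)$ and $\x_*=(q_*,0,0)$.

Let $\cA(\x)=\E S_\delta T_\delta$ and $\cB(\x)=\E T_\delta^2$, for a Gaussian $(Z,U)$ with variances $p-\delta^2,1$ and covariance $\rho$. Then $\bar\x_{\ell+1}=F(\bar\x_\ell)$, where $F(\x)=(p_+,\rho_+,t_+)$ is given by
\[
p_+=\frac{\phi(p+2\delta\rho)+\phi(p-2\delta\rho)}2,\qquad\rho_+=\frac{\cA}{\sqrt\cB},\qquad\delta_+^2=\delta^2\cB .
\]
Expanding the product $S_\delta T_\delta$ gives
\begin{equation}\label{A}
\cA(\x)=\frac\rho2\int_{-1}^1\phi'(p+2\tau\delta\rho)\,d\tau .
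\end{equation}
The next lemma is proved in Appendix A.

\begin{lemma}\label{reg}
The following hold on bounded sets of states.
\begin{enumerate}
\item[(a)] $\cB\ge c$, and $F,\cB,\partial_p\cB,\partial_\rho\cB$ are Lipschitz. At $\x_*$ we have $\cB=\chi$, $\partial_\rho\cB=0$ and $\partial_p\cB=\frac12[\sigma'^2]_2$. In case (C), $\cB$ is smooth and $\nu:=-\partial_t\cB(\x_*)>0$.
\item[(b)] After integration over the bias, the third derivatives of $S_\delta T_\delta$ are $O((1+|z|+|u|)^5)$. Those of $T_\delta^2-T_0^2$ and of $S_\delta^2+\delta^2T_\delta^2-S_0^2$ are $O(t(1+|z|+|u|)^5)$.
\item[(c)] For $i+j\le4$, we have $\E_\ell[S_1^iT_1^j]=\E[\sigma(G_*)^i\sigma'(G_*)^jN^j]+O(|\x_\ell-\x_*|+\Lambda_\ell)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{det}
$F^k\to\x_*$ uniformly on bounded sets of states. Moreover $|\bar\rho_\ell|\le C\lambda^\ell$ and $\bar\delta_\ell\asymp\kappa_\ell$. In case (C), $\bar t_\ell\sim1/(\nu\ell)$.
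\end{lemma}
\begin{proof}
By Lemma \ref{lyap} both variances tend to $q_*$ uniformly, so the correlation obeys $r_+=f(r)+o(1)$. We have $f(r)>r$ on $[0,1)$ by convexity and \eqref{f}. On $[-1,0)$ we have $f(r)\ge f_0-(1-f_0)|r|>r$. Hence $r\to1$ and $\delta\to0$ uniformly.

By \eqref{expand} and \eqref{A}, each step then multiplies $\rho^2/(s-\rho^2)$ by at most $\cp^2/\chi+o(1)<1$. So $\rho\to0$ exponentially and uniformly.

In case (O), $\bar t_\ell$ also decays exponentially. Thus $\cB(\bar\x_\ell)=\chi+O(\lambda^\ell)$, and $\bar\delta_\ell^2\asymp\chi^\ell$. In case (C), $1/\bar t_{\ell+1}=(1+O(\lambda^\ell))/\bar t_\ell+\nu+o(1)$, which gives the last claim.
\end{proof}

Let $P_\ell z=(z_1,(z_2-z_1)/\kappa_\ell,\dots,(z_d-z_1)/\kappa_\ell)$. Put $\hat\Sigma_\ell=P_\ell\Sigma_\ell P_\ell^\top$ and $\hat K_\ell=P_\ell K^{(\ell)}P_\ell^\top$. We indicate the pair of inputs by a superscript and set $\delta^{ii}=0$. For $i,j\ge2$,
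\begin{equation}\label{hat}
\hat\Sigma_{11}=\Sigma_{11},\qquad\hat\Sigma_{1i}=\frac{2\delta^{1i}(\rho^{1i}-\delta^{1i})}\kappa,\qquad
\hat\Sigma_{ij}=2\,\frac{(\delta^{1i})^2+(\delta^{1j})^2-(\delta^{ij})^2}{\kappa^2}.
\end{equation}

\begin{lemma}\label{eig}
$cI\preceq\hat K_\ell\preceq CI$ for all $\ell\ge2$. In particular $\lambda_{\min}(K^{(\ell)})\asymp\kappa_\ell^2$.
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{hat} and Lemma \ref{det}. In case (C) these also show that $\hat K_\ell\to\operatorname{diag}(q_*,\frac2\nu(I+\one\one^\top))$, which is positive definite.

In case (O), write $G=G^{(\ell)}$ and let $\Gamma_\ell$ be the covariance of $(G_i)_{i\ge2}$ given $G_1$. Cacoullos' inequality \cite{Cac} states that $\operatorname{Var}g(Y)\ge(\E\nabla g(Y))^\top\Gamma\,\E\nabla g(Y)$ for Lipschitz $g$ and Gaussian $Y$ of covariance $\Gamma$. Applying it given $G_1$,
\[
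y^\top\Gamma_{\ell+1}y\ge\E\operatorname{Var}\Big(\sum_{i\ge2}y_i\sigma(G_i)\,\Big|\,G_1\Big)\ge\lambda_{\min}(\Gamma_\ell)\sum_{i\ge2}y_i^2\,\E\big(\E[\sigma'(G_i)|G_1]^2\big).
\]
We have $\E\sigma'(G_1)^2=\chi+O(\lambda^\ell)$. Integrating first over the bias, \eqref{transl} below gives $\E|\sigma'(G_i)-\sigma'(G_1)|\le C\kappa_\ell$. So $\lambda_{\min}(\Gamma_{\ell+1})\ge\chi(1-C\lambda^\ell)\lambda_{\min}(\Gamma_\ell)$, whence $\Gamma_\ell\succeq c\kappa_\ell^2I$. Therefore $\det\hat K_\ell=K^{(\ell)}_{11}\det(\Gamma_\ell/\kappa_\ell^2)\ge c$.
\end{proof}

\subsection{The distance between two inputs for $\chi\le1$}
Fix a small box $\cU=\{|p-q_*|\le\eps,\ |\rho|\le\eps,\ 0\le t\le\eps\}$. On it, $\rho_+$ equals $\rho$ times a Lipschitz function of modulus at most $\lambda$. In case (O) we require $\cB\le\lambda$ on $\cU$. In case (C) we require that $\partial_t\cB$ and $\partial_t\log\cB$ lie in $[-2\nu,-\nu/2]$, and that $2\nu\eps\le1/2$.

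\begin{lemma}\label{apriori}
For $\ell\ge\ell_0$, the event $\{\x_\ell\notin\cU\}$ is rare. For all $\ell\ge2$,
\[
\Delta\rho_\ell=O_4(\sn),\qquad\Delta t_\ell=O_4(\ell\sn),\qquad\x_\ell-\x_*=O_2(\omega_\ell).
\]
In case (O), also $\Delta t_\ell=O_2(\omega_\ell\sn)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lind}(a), \ref{layer} and \ref{reg}, outside a rare event,
\begin{equation}\label{step}
B_{\ell+1}=\cB(\x_\ell)+O_4(\sn),\qquad\x_{\ell+1}=F(\x_\ell)+O_4(\sn).
\end{equation}
Choose $k$ such that $F^k$ maps $\{p\le\hat p\}$ to within $\eps/2$ of $\x_*$. Iterating \eqref{step} $k$ times and applying Markov's inequality proves the first claim. Iteration also gives $\Delta\x_\ell=O_4(\sn)$ for $\ell\le\ell_0$.

Let $\ell\ge\ell_0$. On $\cU$, the map $t\mapsto t_+(\bar p_\ell,\bar\rho_\ell,t)$ is $(1+C\lambda^\ell)$-Lipschitz. Absorbing rare events by \eqref{rare}, and recalling that $\Delta p_\ell=O_4(\sn)$, we get
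\begin{align*}
|\Delta\rho_{\ell+1}|&\le\lambda|\Delta\rho_\ell|+C\lambda^\ell|\Delta t_\ell|+O_4(\sn),\\
|\Delta t_{\ell+1}|&\le(1+C\lambda^\ell)|\Delta t_\ell|+C|\Delta\rho_\ell|+O_4(\sn).
\end{align*}
For $C'$ large, $w_\ell=\|\Delta t_\ell\|_4+C'\|\Delta\rho_\ell\|_4$ satisfies $w_{\ell+1}\le(1+C\lambda^\ell)w_\ell+C\sn$. So $w_\ell\le C\ell\sn$, and the first line then gives $\Delta\rho_\ell=O_4(\sn)$.

In case (O), $\sqrt{B_{\ell+1}}\le\lambda$ outside a rare event. Since
\[
\Delta t_{\ell+1}=\sqrt{B_{\ell+1}}\,\Delta t_\ell+\bar t_\ell\big(\sqrt{B_{\ell+1}}-\sqrt{\cB(\bar\x_\ell)}\big),
\]
we get $\|\Delta t_{\ell+1}\|_2\le\lambda\|\Delta t_\ell\|_2+C\ell\lambda^\ell\sn+C/n$. This proves the remaining claims in case (O).

In case (C), $B_{\ell+1}\le1-\nu t_\ell/2+O_4(\lambda^\ell+\sn)$ outside a rare event. By Young's inequality and \eqref{rare},
\[
t_{\ell+1}\le t_\ell-ct_\ell^2+O_2(\omega_\ell^2).
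\]
Put $y_\ell=\|t_\ell\|_2\le C$ and decrease $c$ so that $2cy_\ell\le1$. From $t-ct^2\le(1-2cy_\ell)t+cy_\ell^2$ we get $y_{\ell+1}\le y_\ell-cy_\ell^2+C\omega_\ell^2$. Then $y_\ell\le C'\omega_\ell$ follows by induction for $C'$ large, on separating the cases $y_\ell\le C'\omega_\ell/2$ and $y_\ell>C'\omega_\ell/2$.
\end{proof}

Let $\theta_\ell=\log(\delta_\ell^2/\bar\delta_\ell^2)\in[-\infty,\infty)$ and $\psi_\ell(t)=\log\cB(\bar p_\ell,\bar\rho_\ell,t)$. Once $\theta_\ell$ equals $-\infty$, it stays there. Put $\beta=[\sigma'^2]_2/(2\chi(1-\cp))$.

\begin{prop}\label{walk}
For $\ell\ge\ell_0$ there are martingale differences $m_{\ell+1}$, with $\E_\ell m_{\ell+1}=0$, $\E_\ell m_{\ell+1}^4\le Cn^{-2}$ and $\E m_{\ell+1}^2\ge1/n$, such that the following holds outside a rare event. If $\theta_\ell$ is finite, then
\begin{equation}\label{rec}
\theta_{\ell+1}=(1-\alpha_\ell)\theta_\ell+\gamma\sn+\eta_{\ell+1},
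\end{equation}
where
\[
\eta_{\ell+1}=m_{\ell+1}+\beta(\Delta p_\ell-\Delta p_{\ell+1})+O_{4/3}(\omega_\ell\sn).
\]
In case (O), $\alpha_\ell=0$. In case (C), $\alpha_\ell\theta_\ell=\psi_\ell(\bar t_\ell)-\psi_\ell(t_\ell)$, and there are deterministic $\bar\alpha_\ell\sim1/\ell$ with
\begin{equation}\label{alpha}
0\le\alpha_\ell\le\tfrac12,\qquad|\alpha_\ell-\bar\alpha_\ell|+|\alpha_\ell\theta_\ell|\le C|\Delta t_\ell| .
\end{equation}
\end{prop}
\begin{proof}
We work on the event that $\x_{\ell-1},\x_\ell\in\cU$ and $B_\ell,B_{\ell+1}\ge c_0$. Write $\simeq$ for equality up to $O_{4/3}(\omega_\ell\sn)$. This covers the product of an $O_2(\omega_\ell)$ and an $O_4(\sn)$.

By Lemma \ref{reg}(c) at layer $\ell-1$, the averages over $j$ of $a_j^3$, $a_j^2v_j$, $a_jv_j^2$ and $v_j^3$ are, up to $O_2(\omega_\ell)$,
\[
[\sigma^3]_0,\qquad0,\qquad[\sigma\sigma'^2]_0/\chi,\qquad0 .
\]
After integrating over the bias, apply Lemma \ref{lind}(b) to $S_0^2=\sigma(z)^2$ and $T_0^2=\sigma'(z)^2u^2$. The Gaussian means of their third derivatives are Lipschitz functions of $\x_\ell$. By Lemmas \ref{lind}(a) and \ref{reg}(b), passing from $\delta=0$ to $\delta_\ell$ changes the error of the Gaussian approximation by $O(t_\ell\Lambda_\ell)\simeq0$. Therefore
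\[
\E_\ell p_{\ell+1}\simeq p_+(\x_\ell)+\gamma_p\sn,\qquad\E_\ell B_{\ell+1}\simeq\cB(\x_\ell)+\gamma_B\sn,
\]
where
\[
\gamma_p=\frac{\E W^3}6[\sigma^3]_0[\sigma^2]_3,\qquad
\gamma_B=\frac{\E W^3}6\Big([\sigma^3]_0[\sigma'^2]_3+\frac6\chi[\sigma\sigma'^2]_0[\sigma'^2]_1\Big).
\]
Taylor's formula, \eqref{step}, and Lemmas \ref{reg}(a) and \ref{apriori} now give
\begin{align*}
\log B_{\ell+1}&\simeq\psi_\ell(t_\ell)+\beta(1-\cp)\Delta p_\ell+\chi^{-1}\big(\gamma_B\sn+B_{\ell+1}-\E_\ell B_{\ell+1}\big),\\
\Delta p_{\ell+1}&\simeq\cp\Delta p_\ell+\gamma_p\sn+p_{\ell+1}-\E_\ell p_{\ell+1}.
\end{align*}
Add $\beta$ times the second line to the first, and note that $\gamma=\gamma_B/\chi+\beta\gamma_p$. We obtain
\begin{equation}\label{logB}
\log B_{\ell+1}=\psi_\ell(t_\ell)+\gamma\sn+\eta_{\ell+1},
\end{equation}
with $m_{\ell+1}=\one_{\{p_\ell\le\hat p\}}(Y-\E_\ell Y)$ and $Y=B_{\ell+1}/\chi+\beta p_{\ell+1}$. The bound on the fourth moment is Lemma \ref{layer}(a). By Lemma \ref{reg}(c),
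\[
n\,\E m_{\ell+1}^2=\operatorname{Var}\big(\sigma'(G_*)^2N^2/\chi+\beta\sigma(G_*)^2\big)+O(\omega_\ell).
\]
Conditioning on $G_*$ shows that this variance is at least $2\E\sigma'(G_*)^4/\chi^2\ge2$.

Finally, $\theta_{\ell+1}-\theta_\ell=\log B_{\ell+1}-\psi_\ell(\bar t_\ell)$. In case (O), $\psi_\ell(t_\ell)-\psi_\ell(\bar t_\ell)=O(|\Delta t_\ell|)\simeq0$, and we include it in $\eta_{\ell+1}$. In case (C), the mean value theorem in the variable $\log t$ gives $\alpha_\ell=-\tilde t\,\psi_\ell'(\tilde t)$ for some $\tilde t$ between $t_\ell$ and $\bar t_\ell$. Then \eqref{alpha} holds with $\bar\alpha_\ell=-\bar t_\ell\psi_\ell'(\bar t_\ell)$.
\end{proof}

We record a consequence for $\ell_0\le L\le n$. Discard the rare events of the first $L+1$ layers, whose union has probability $O(1/n)$. We may then assume $\theta_{\ell_0}=O_4(\sn)$. Let $H_\ell=\sum_{\ell_0<j\le\ell}\eta_j$ and $H^*=\max_{\ell\le L+1}|H_\ell|$. By Doob's inequality and $\E\max_\ell(\Delta p_\ell)^2\le CL/n$,
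\begin{equation}\label{H}
H^*\le O_2(\sqrt{L/n})+O_{4/3}(\sn\log L+L/n).
\end{equation}
Define $\Pi_{\ell_0}=0$ and $\Pi_{\ell+1}=(1-\alpha_\ell)\Pi_\ell+1$, so that $0\le\Pi_\ell\le L$. By \eqref{rec}, the sequence $u_\ell=\theta_\ell-\gamma\sn\Pi_\ell-H_\ell$ satisfies $u_{\ell+1}=(1-\alpha_\ell)u_\ell-\alpha_\ell H_\ell$. Hence
\begin{equation}\label{path}
|\theta_\ell-\gamma\sn\Pi_\ell|\le|\theta_{\ell_0}|+2H^*,\qquad\ell_0\le\ell\le L+1 .
\end{equation}

\subsection{Final result for $\chi\le1$: the upper bound}
We may assume $\cR\le1$. Put $\cE=\cR+\sn$. We first show that, for each pair of inputs,
\begin{equation}\label{dec}
\theta_{L+1}=M+\cY,\qquad\E M=0,\qquad\E M^2+\E[|\cY|\wedge1]\le C\cE .
\end{equation}
For $L<\ell_0$, take $M=0$ and use Lemma \ref{apriori}. In case (O), sum \eqref{rec} and take $M=\sum m_{\ell+1}$.

In case (C), let $\theta^*=\max_{\ell_0\le\ell\le L+1}|\theta_\ell|$. Since $y^2\wedge1\le|y|^{4/3}$, the bounds \eqref{H} and \eqref{path} give $\E[(\theta^*)^2\wedge1]\le C\cE$. On $\{\theta^*\le1\}$ we have $|\Delta t_\ell|\le C\theta^*/\ell$, and so
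\[
\theta_{\ell+1}=(1-\bar\alpha_\ell)\theta_\ell+\gamma\sn+\eta_{\ell+1}+O\big((\theta^*)^2/\ell\big).
\]
Solve this recursion with the weights $w_\ell=\prod_{\ell<i\le L}(1-\bar\alpha_i)$, and take $M=\sum w_\ell m_{\ell+1}$. Since $w_\ell\le C\sqrt{\ell/L}$, we have $\sum w_\ell/\ell\le C$. This controls the quadratic terms and the terms $O_{4/3}(\omega_\ell\sn)$. The weights are monotone, so the terms in $\Delta p$ contribute $O_1(\sn)$ after summation by parts. This proves \eqref{dec}.

Let $\Theta$ be the vector formed, at layer $L+1$, by $\Delta\Sigma_{11}$ and by the $\Delta\rho^{ij}$ and $\theta^{ij}$ of all pairs. It also has a decomposition $\Theta=M+\cY$ as in \eqref{dec}. By \eqref{hat} and Lemma \ref{det}, $\hat\Sigma_{L+1}$ is a function of $\Theta$ that equals $\hat K_{L+1}$ at $0$. Its first two derivatives are bounded near $0$, uniformly in $L$. By Lemma \ref{eig}, the same derivative bounds hold for
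\[
g_A(\Theta)=\mathcal N_d(0,\hat\Sigma_{L+1})(A)-\mathcal N_d(0,\hat K_{L+1})(A),
\]
uniformly over Borel sets $A$. Since $g_A(0)=0$ and $|g_A|\le1$,
\[
|g_A(\Theta)-\nabla g_A(0)\cdot M|\le C(|M|^2+|\cY|\wedge1).
\]
Hence $|\E g_A(\Theta)|\le C\cE$. Likewise $\PP(|\Theta|>c)\le C\cE$.

On $\{|\Theta|\le c\}$, apply \eqref{bent} to $P_{L+1}z_1^{(L+1)}(\mathcal X)$ under $\PP_{L+1}$. There $\hat\Sigma_{L+1}\succeq cI$ and $\delta^{1i}_{L+1}\le C\kappa_{L+1}$. So the error is at most $C\sum_i\Lambda^{1i}_{L+1}=O_1(\sn)$. By affine invariance, $d_C(L,n)\le C\cE$. \qed

\subsection{Final result for $\chi\le1$: the lower bound}
Fix one pair and write $\theta=\theta_{L+1}$. We have
\[
\frac{z_1^{(L+1)}(x')-z_1^{(L+1)}(x)}{2\bar\delta_{L+1}}=e^{\theta/2}U_1,
\]
and the Gaussian counterpart of this variable is $N$. By \eqref{bik}, the conditional law of $U_1$ is within $C\Lambda_{L+1}$ of that of $N$ in Kolmogorov distance. Half-spaces are convex, so the Kolmogorov distance between $e^{\theta/2}N$ and $N$ is at most $d_C(L,n)+C\sn$.

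We test against $e^{-y^2/2}$ and $y^2e^{-y^2}$, which have bounded variation. This gives
\begin{equation}\label{test}
|\E h_i(\theta)-h_i(0)|\le C\big(d_C(L,n)+\sn\big),\qquad i=1,2,
\end{equation}
for $h_1(\theta)=(1+e^\theta)^{-1/2}$ and $h_2(\theta)=e^\theta(1+2e^\theta)^{-3/2}$. The function $h_1$ is monotone and Lipschitz, with $h_1'(0)\ne0$. The function $h_2$ has a unique, non-degenerate maximum at $0$ and vanishes at $\pm\infty$. Hence $h_2(0)-h_2(\theta)\ge c(\theta^2\wedge1)$.

\paragraph{Step 1: the drift.} Let $\gamma\ne0$ and $C\le L\le n$; for bounded $L$ there is nothing to prove. By \eqref{H} and \eqref{path}, outside an event of probability $O(1/n)$,
\[
\theta=\gamma\sn\Pi_{L+1}+O_1(\sqrt{L/n}).
\]
Also $\alpha_\ell=O_2(\omega_\ell)$. Take $k=\lceil c\min\{L,\sqrt n\}\rceil$ with $c$ small. By Markov's inequality, with probability at least $1/2$ the last $k$ values of $\alpha_\ell$ have sum at most $1/2$. In that case $\Pi_{L+1}\ge k/2$. Since $\Pi_{L+1}\ge0$ always, \eqref{test} for $h_1$ gives
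\[
d_C(L,n)\ge c\min\{1,L/\sqrt n\}-C\sqrt{L/n}.
\]
For every $a>0$ we have $2\sqrt{L/n}\le aL/\sqrt n+1/(a\sqrt n)$. So the lower bound of Theorem \ref{T3} holds when $\gamma\neq0$ and $L\le\eps_1n$, for a small constant $\eps_1$.

\paragraph{Step 2: the fluctuations.} Two cases remain: $\gamma=0$ with $L\ge\sqrt n$, and $\gamma\ne0$ with $L\ge\eps_1n$. By \eqref{test} for $h_2$, it suffices to show that $\E[\theta^2\wedge1]\ge c\min\{1,L/n\}$.

For a small $\eps_2>0$, put $k=\lfloor\eps_2\min\{L,n\}\rfloor$, $\tau=\sqrt{k/n}$ and $j=L+1-k$. The constants below do not depend on $\eps_2$, and $n$ is taken large once $\eps_2$ is fixed. Discard the rare events of the last $2k$ layers only. If $\theta$ is finite, \eqref{rec} gives
\begin{equation}\label{window}
\theta=Y+O_1(\sn+\tau^2)-\sum_{\ell=j}^L\alpha_\ell\theta_\ell,\qquad Y=\theta_j+\gamma k\sn+M,\qquad M=\sum_{\ell=j}^Lm_{\ell+1}.
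\end{equation}
We have $\E_jM=0$ and $\E M^2\ge\tau^2$, and Burkholder's inequality gives $\E_jM^4\le C\tau^4$. So $\E_jM^2\ge\tau^2/2$ with probability at least $c$. On that event, if $\theta_j$ is finite, then $\E_jY^2\ge\tau^2/2$ and $\E_jY^4\le C(\E_jY^2)^2$. By the Paley--Zygmund inequality, there is $c_3\in(0,1)$ with
\[
\PP(|Y|>3c_3\tau)\ge3c_3 .
\]
As in \eqref{H}, the largest modulus of a sum of $\eta_\ell$ over a subinterval of the last $2k$ layers is $O_1(\tau)$. For $\eps_2$ small, we may therefore discard events of total probability at most $2c_3$ so that these sums are at most $C\tau$ and the error term in \eqref{window} is at most $c_3\tau$. We claim that then
\begin{equation}\label{claim}
|\theta|\le c_3\tau\quad\Longrightarrow\quad\sum_{\ell=j}^L|\alpha_\ell\theta_\ell|\le c_3\tau .
\end{equation}
Given this, \eqref{window} yields $\PP(|\theta|>c_3\tau)\ge c_3$, which finishes the proof. The claim is trivial in case (O), so assume (C).

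Let $\gamma\ge0$. We show by backward induction that $\theta_\ell\le1$ for $j\le\ell\le L+1$. If this holds for all indices above $\ell$, then \eqref{rec} gives $\theta_\ell\le4$. So $|\Delta t_i|\le C/L$ for $\ell\le i\le L$. Summing \eqref{rec} and using \eqref{alpha} gives $\theta_\ell\le C\tau+Ck/L\le1$, as required. In particular, $\alpha_\ell$ and $|\alpha_\ell\theta_\ell|$ are at most $C/L$ throughout the window.
\begin{itemize}
\item If $\gamma=0$, summing \eqref{rec} again gives $\max|\theta_\ell|\le C\tau+C\eps_2\max|\theta_\ell|$. So the sum in \eqref{claim} is at most $C\eps_2\tau$.
\item If $\gamma>0$, that sum is at most $Ck/L\le C\tau^2/\eps_1$.
\end{itemize}
Now let $\gamma<0$. We have $\psi_\ell\le C\lambda^\ell$ on $\cU$. For $j\le\ell\le L$, summing \eqref{logB} over the $k$ preceding layers gives $t_\ell\le Ce^{-|\gamma|k/\sqrt n}\le1/n$. So the sum in \eqref{claim} is at most $Ck(1/n+1/L)\le C\tau^2/\eps_1$.

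Since $\tau\le\sqrt{\eps_2}$, the claim holds in all three cases for $\eps_2$ small. This completes the proof of Theorem \ref{T3}. \qed

\section{Appendix A}
\subsection{Proof of Lemma \ref{lind}}
By Cauchy--Schwarz, $\sum|y_j|^3\le C\Lambda$. Replace the $W_j$ by the $N_j$ one at a time, and let $Y_{(j)}$ be the hybrid sum without its $j$-th term. Expand $g$ around $Y_{(j)}$. The terms of order at most two cancel, and the remainder has mean $O(|y_j|^3)$ because $\E W^8<\infty$. This proves (a).

One more order gives $\frac16\E[W^3]\,\E\nabla^3g(Y_{(j)})[y_j^{\otimes3}]+O(|y_j|^4)$ for the $j$-th replacement. By (a) applied to $\nabla^3g$, we have $\E\nabla^3g(Y_{(j)})=\E\nabla^3g(Y^g)+O(\Lambda+|y_j|)$. Summing over $j$ proves (b).

For (c), let $G'=G+Y^g$, with covariance $\Gamma$. The function
\[
h(y)=\int_0^\infty\E\big[g(G')-g(e^{-\tau}y+\sqrt{1-e^{-2\tau}}\,G')\big]d\tau
\]
solves Stein's equation $\langle\Gamma,\nabla^2h\rangle-\langle y,\nabla h\rangle=g-\E g(G')$. Placing two derivatives on $g$ and one on the Gaussian density gives
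\[
|\nabla^3h(y)|\le C(1+|y|)^2\int_0^\infty\frac{e^{-3\tau}}{\sqrt{1-e^{-2\tau}}}\,d\tau\le C(1+|y|)^2 .
\]
Taylor's formula in $W_j$ then gives
\[
\E[W_j\langle y_j,\nabla h(G+Y)\rangle]=\E\nabla^2h(G+Y)[y_j,y_j]+O(|y_j|^3).
\]
Gaussian integration by parts gives the corresponding exact identity for $G$. Inserting both in Stein's equation proves (c). \qed

\subsection{Proof of Lemma \ref{Q}}
For a derivative $w$ of the density of $b$, let $Q_w(y,y')=\int\sigma(y+z)\sigma(y'+z)w(z)\,dz$. A change of variables gives $(\partial_y+\partial_{y'})Q_w=-Q_{w'}$.

The derivatives $\partial_yQ_w$, $\partial_{y'}Q_w$ and $\partial_y\partial_{y'}Q_w$ involve only $\sigma$ and $\sigma'$. They obey the stated bound, and they are continuous because translation is continuous in $L^1_{\rm loc}$. The same then holds for $\partial_y^2Q_w=-\partial_yQ_{w'}-\partial_y\partial_{y'}Q_w$, and for $\partial_{y'}^2Q_w$.

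If $\sigma'$ is piecewise Lipschitz, then $|\sigma'(z+h)-\sigma'(z)|\le C|h|$ outside a set of measure $C|h|$. Hence, uniformly in $y$,
\begin{equation}\label{transl}
\int|\sigma'(y+z+h)-\sigma'(y+z)|\,e^{-cz^2}dz\le C|h| .
\end{equation}
This gives the Lipschitz bounds on the second derivatives. \qed

\subsection{Proof of Lemma \ref{reg}}
We have $T_\delta(z,u)=\frac u2\int_{-1}^1\sigma'(z+\tau\delta u)\,d\tau$. We claim that, uniformly in $y$,
\begin{equation}\label{Lip}
\int\big(|S_\delta-S_{\delta'}|+|T_\delta-T_{\delta'}|\big)(y+z,u)\,e^{-cz^2}dz\le C|t-t'|(1+|u|)^3 .
\end{equation}
In case (O) this follows from \eqref{transl}. In case (C) it follows from $|\partial_\delta S_\delta|\le C\delta u^2$ and $|\partial_\delta T_\delta|\le C\delta|u|^3$.

(a) The covariance of $(Z,U)$ has determinant at least $C_b$, so its density is smooth in $(p,\rho,t)$. With \eqref{Lip}, this shows that $\cB$, $\partial_p\cB$ and $\partial_\rho\cB$ are Lipschitz. Also $\cB>0$, because $\sigma$ is not constant. The functions $p_+$ and $\cA$ are smooth and even in $\delta$, so $F$ is Lipschitz.

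The function $\cB$ is even in $\rho$, and $\cB(p,0,0)=\E\sigma'(\sqrt pN)^2$. The heat equation gives the values at $\x_*$. In case (C), $\cB$ is smooth and even in $\delta$, hence smooth in $t$. Moreover $\cB(q_*,0,t)=(1-f(r))/(1-r)$ with $r=1-2t/q_*$. Hence $\nu=f''(1)/q_*$. This is positive, since otherwise $f$ would be affine and $\chi=1-f_0<1$.

(b) Let $g(y)=Q(y,y)$, which is smooth with derivatives $O((1+|y|)^2)$. After integration over the bias, $S_\delta T_\delta$ becomes $\frac u4\int_{-1}^1g'(y+\tau\delta u)\,d\tau$. Similarly, $S_\delta^2+\delta^2T_\delta^2-S_0^2$ becomes
\[
\frac{\delta^2u^2}2\int_{-1}^1(1-|\tau|)\,g''(y+\tau\delta u)\,d\tau .
\]
Both satisfy the stated bounds.

In case (C), $T_\delta^2-T_0^2$ equals $\delta^2u^4$ times a function of $(z,\delta u)$ with bounded derivatives. In case (O), put
\[
E(y,h)=\tfrac14\E\big(\sigma(y+b+h)-\sigma(y+b-h)\big)^2-h^2Q_1(y,y).
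\]
This function and its first two $h$-derivatives vanish at $h=0$. By Lemma \ref{Q},
\[
|\partial_y^i\partial_h^jE|\le C|h|^{3-j}(1+|y|+|h|)^2,\qquad i+j\le3 .
\]
The integrated form of $T_\delta^2-T_0^2$ is $\delta^{-2}E(y,\delta u)$, and the bound follows.

(c) Replacing $\delta_\ell$ by $0$ costs $O(t_\ell)$ by \eqref{Lip}. Replacing the weights by Gaussians then costs $O(\Lambda_\ell)$ by Lemma \ref{lind}(a). The resulting Gaussian mean is Lipschitz in the state. \qed

\section{Appendix B}
Here $C_W$ is again arbitrary.

\subsection{Assumption (H1)}
Suppose that $(\sigma(y)^2+\sigma(-y)^2)/y^2$ is non-increasing on $(0,\infty)$, with limit smaller than $2/C_W$. Then $(\phi(q)-C_b)/q$ is non-increasing. So $\phi(q)/q$ has a strictly negative derivative and decreases from $\infty$ to a limit smaller than $1$. This gives (H1), and it covers the examples listed in Section \ref{main}.

\subsection{The non-collision condition}
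Write $Y=\sigma(y+b)-\sigma(y'+b)$. If $\sigma'(z)\ge ce^{-Cz^2}$, then $|Y|\ge c|y-y'|e^{-C(|y|+|y'|+|b|)^2}$. If $W$ has a bounded density, then $\log^+(1/|W-a'|)$ is bounded in $L^4$ uniformly in $a'$. Condition on $b$ and write $|WY-a|=|Y|\,|W-a/Y|$ to obtain \eqref{NC}.

Now let $\sigma=\tanh$ and $\E\log^4|W|<\infty$. By conditioning on $W$, we may assume $W=1$. With $X=\cosh(y+y'+2b)$ and $X'=X+\cosh(y-y')$, we have
\[
Y=\frac{2\sinh(y-y')}{X'},\qquad|Y|\ge\frac{|y-y'|}{X'},\qquad\log X'\le1+|y|+|y'|+2|b| .
\]
If $|a|\le|Y|/2$, then $|Y-a|\ge|Y|/2$. Otherwise $|Y-a|=|a|\,|X-a'|/X'\ge|Y|\,|X-a'|/(2X')$, for a number $a'$ that does not depend on $b$. Since $\sup_{a'}\PP(|X-a'|\le u)\le C\sqrt u$, condition \eqref{NC} follows.

\subsection{Proof of Corollary \ref{cor}}
For $\tanh$, the map $\phi$ is increasing and $\cp=\chi+C_W\E[\sigma\sigma''(G_*)]<\chi$. So $\cp^2<\chi$ whenever $\chi\le1$, and (O) or (C) holds. Also $\gamma=0$ because $\tanh$ is odd. Theorems \ref{T2}(a) and \ref{T3} thus cover all $C_b,C_W>0$.

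For the ReLU, $\cp=\chi=C_W/2<1$, so (O) holds. Direct computation gives
\[
[\sigma^3]_0[\sigma'^2]_3=-\frac1\pi,\qquad[\sigma\sigma'^2]_0[\sigma'^2]_1=\frac1{2\pi},\qquad[\sigma'^2]_2=0 .
\]
By \eqref{gamma}, $\gamma=\E W^3\sqrt{C_W}(6-C_W)/(3\pi)$, which vanishes exactly when $\E W^3=0$. The claim follows from Theorem \ref{T3}. \qed

\end{document}
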